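\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SSS}{\mathscr{S}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vc}[1]{\boldsymbol{#1}}
\newcommand{\single}{\mathsf{single}}
\newcommand{\GSE}{\mathrm{GSE}}
\newcommand{\QED}{\hfill\ensuremath{\square}}

\title[The lower bound for balanced spin glasses]
{A short proof of the lower bound for balanced multi-species spin glasses}
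\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Bates and Sohn that the free
energy and ground state energy of a balanced multi-species spin glass are
asymptotically at least those of an associated single-species model.
The proof covers Ising and spherical spins and all mixtures, odd interactions
included. It uses neither Talagrand's positivity principle nor the
Ghirlanda--Guerra identities, and it needs no separate estimate at zero
temperature. These are replaced by a version of the Sudakov--Fernique
inequality whose hypothesis may fail on a graph of pairs without large cliques.
We prove that inequality with one Gaussian change of measure.
The argument also gives a polynomial error bound in finite volume.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
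Since the work of Guerra and Toninelli \cite{GT}, the usual way to compare two
spin glass free energies has been to interpolate between the Hamiltonians and
read off the sign of the derivative from their covariances. Bates and Sohn
\cite[Theorem~1.3]{BS} used this method to bound the free energy of a
\emph{balanced} multi-species model from below by that of a single-species
model. Their theorem extends an inequality of Issa \cite{Issa}, requires no
convexity, and supplies the sharp lower bound for the injective norm of a
Gaussian tensor.

The covariance inequality behind the theorem is a short consequence of the
AM--GM inequality. The real work in \cite{BS} goes into two other obstacles.
\begin{enumerate}
\item\label{ob1} When odd interactions are present, the covariance inequality
can fail at negative overlaps. These are excluded by a multi-species form
\cite[Lemma~3.3]{BS22} of Talagrand's positivity principle
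\cite[Section~6.6]{Tal}. To prove that principle, one adds infinitely many
perturbations with random strengths, shows that their energies concentrate,
deduces the Ghirlanda--Guerra identities, and runs an induction on the number
of replicas; see \cite{Pan07}.
\item\label{ob2} The resulting comparison holds at fixed temperature. To reach
the ground state on a product of spheres, one needs a further argument with
nets and Dudley's entropy bound.
\end{enumerate}
More recently, Chen, Issa, and Mourrat \cite{CIM} and Chen and Mourrat \cite{CM}
identified the limiting free energy of non-convex models with centered Ising
spins and with spherical spins, respectively. In particular, they showed that
the lower bound is sharp. Those results go much further, but they rely on
considerably more machinery, including Hamilton--Jacobi equations on a space of
paths.

In this paper, both obstacles are removed by one general fact about Gaussian
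processes (Proposition~\ref{prop_key}). The Sudakov--Fernique inequality
compares two processes whose increments are ordered at every pair of points. We
show that if the processes have variance at most $v$, and the increments are
ordered at just \emph{one pair among any $k+1$ points}, then the comparison
survives with an error $O(\sqrt{v\log k})$. This has three consequences.
\begin{itemize}
\item We never have to show that negative overlaps are rare under a Gibbs
measure. It suffices that a large family of vectors cannot have all pairwise
overlaps below $-\eps$. This disposes of obstacle~\ref{ob1}.
\item The error scales linearly with the Hamiltonian, so the bound for ground
states is the bound for free energies with the temperature sent to zero. This
disposes of obstacle~\ref{ob2}.
\item The estimate holds in finite volume, with an explicit rate.
\end{itemize}
The proof occupies Section~\ref{sec_proof}. It takes no result from spin glass
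theory as input, and it uses no concentration inequality or integration by
parts.

\subsection{Multi-species spin glasses}
We work in the setting of \cite{BS}. Fix a set $\SSS$ of $r<\infty$ species. For
each $N$, split $\{1,\dots,N\}$ into blocks $\II_{s,N}$, $s\in\SSS$, of sizes
$N_s=\lambda_{s,N}N$. We require
\begin{equation}\tag{H1}\label{H1}
\lambda_{s,N}\to\lambda_s>0\quad\text{as $N\to\infty$, for all $s\in\SSS$.}
\end{equation}
The configuration space $\Sigma_N$ is either $\{-1,+1\}^N$ (the Ising case) or
the product over $s$ of the spheres
$\{u\in\R^{\II_{s,N}}:\|u\|_2^2=N_s\}$ (the spherical case). In both cases
$\mu_N$ is the uniform probability measure on $\Sigma_N$. One of the two cases
is fixed throughout and omitted from the notation. Two configurations have the
overlap vector $\vc R(\sigma,\tau)\in[-1,1]^\SSS$ with coordinates
\[
R_s(\sigma,\tau)=\frac1{N_s}\sum_{i\in\II_{s,N}}\sigma_i\tau_i .
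\]

For each $p\ge1$, let $(\Delta^2_{s_1,\dots,s_p})_{s_1,\dots,s_p\in\SSS}$ be a
nonnegative array that is invariant under permutations of its $p$ indices. Put
\begin{equation}\label{beta_def}
\beta_p^2=\sum_{s_1,\dots,s_p}\Delta^2_{s_1,\dots,s_p}
\lambda_{s_1}\cdots\lambda_{s_p},
\end{equation}
and suppose that
\begin{equation}\tag{H2}\label{H2}
\sum_{p\ge1}(1+\eps)^p\beta_p^2<\infty\quad\text{for some $\eps>0$.}
\end{equation}
Then the power series
\[
\xi(\vc x)=\sum_{p\ge1}\sum_{s_1,\dots,s_p}\Delta^2_{s_1,\dots,s_p}
\prod_{j=1}^p\lambda_{s_j}x_{s_j}
\qquad\text{and}\qquad
\xi^\single(x)=\sum_{p\ge1}\beta_p^2x^p
\]
are smooth on neighborhoods of $[-1,1]^\SSS$ and $[-1,1]$, respectively. For
large $N$, the Hamiltonian $H_N$ is the centered Gaussian process on $\Sigma_N$
with
\begin{equation}\label{cov}
\E[H_N(\sigma)H_N(\tau)]=N\xi_N(\vc R(\sigma,\tau)),\qquad
\xi_N(\vc x)=\xi\big((\lambda_{s,N}x_s/\lambda_s)_{s\in\SSS}\big).
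\end{equation}
Since the covariance is smooth, we may and do take $H_N$ to have continuous
paths. Its free energy and ground state energy are
\[
F_N=\frac1N\E\log\int_{\Sigma_N}e^{H_N}\,\dd\mu_N,\qquad
\GSE_N=\frac1N\E\max_{\Sigma_N}H_N .
\]
We write $H_N^\single$, $F_N^\single$, and $\GSE_N^\single$ for the same objects
in the model with one species and covariance $N\xi^\single(\sigma\cdot\tau/N)$.

\subsection{Main result}
The following condition was introduced in \cite{BS}.

\begin{definition}
The model is \emph{balanced} if, for each $p\ge1$,
\begin{equation}\tag{H3}\label{H3}
\sum_{s_2,\dots,s_p}\Delta^2_{t,s_2,\dots,s_p}\lambda_{s_2}\cdots\lambda_{s_p}
\quad\text{takes the same value for all $t\in\SSS$.}
\end{equation}
For $p=1$, the sum is read as $\Delta_t^2$.
\end{definition}

\begin{theorem}[Lower bound for balanced models]\label{thm_main}
Under \eqref{H1}, \eqref{H2}, and \eqref{H3}, in both the Ising and spherical
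cases,
\begin{equation}\label{main_limit}
\liminf_{N\to\infty}F_N\ge\lim_{N\to\infty}F_N^\single
\qquad\text{and}\qquad
\liminf_{N\to\infty}\GSE_N\ge\lim_{N\to\infty}\GSE_N^\single .
\end{equation}
More precisely, there is a constant $C=C(\vc\Delta,\vc\lambda)$ such that for
all large $N$,
\begin{equation}\label{main_finite}
F_N\ge\sum_{s\in\SSS}\lambda_{s,N}F^\single_{N_s}
-CN^{-1/4}-C\Big(\sum_{s\in\SSS}|\lambda_{s,N}-\lambda_s|\Big)^{1/2},
\end{equation}
and the same inequality holds with $\GSE$ in place of $F$.
\end{theorem}

Display \eqref{main_limit} is \cite[Theorem~1.3]{BS}. The existence of the two
single-species limits is well known and is quoted in \cite{BS} from the
literature on the Parisi formula. It also follows from our argument
(Corollary~\ref{cor_conv}).

\begin{remark}[Earlier ideas used in the proof]
The decoupled comparison model and the AM--GM calculation in
Lemma~\ref{lem_amgm} are those of \cite{BS}, with a precursor in
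\cite[Section~7]{Issa}. We interpolate along a circle, as in the
Maurey--Pisier proof of Gaussian concentration \cite{Pisier}, and we pass from
free energies to maxima as in Chatterjee's proof of the Sudakov--Fernique
inequality \cite{Chat}. Lemma~\ref{lem_cw} is the Caro--Wei inequality
\cite{Caro,Wei} for a general measure. Lemma~\ref{lem_ramsey} is the classical
greedy proof of Ramsey's theorem, combined with a bound on obtuse families of
vectors. Closely related geometry appears in Talagrand's proof of positivity;
see Step~2 of the proof of \cite[Theorem~1]{Pan07}.

Tilting a Gibbs measure by a function of the overlap with one replica is the
operation in Panchenko's invariance principle \cite[Section~2]{Pan13}, which is
derived from the Ghirlanda--Guerra identities. A Cameron--Martin shift that
depends on a replica is used in \cite{EA} to prove local identities of that
type. Our observation is that only a one-sided estimate is needed, and that
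Jensen's inequality provides it for the interpolating Hamiltonian itself. We are
not aware of an earlier statement of Proposition~\ref{prop_key}.
\QED
\end{remark}

\section{Application: the single-species limits}\label{sec_app}

Negative overlaps also obstruct the Guerra--Toninelli proof \cite{GT} that the
free energy converges. For spherical models with general mixtures, Subag
\cite{Subag} carried out that proof with the help of the positivity principle.
Our method gives the following quantitative version, which is proved in
Section~\ref{sec_proof_app}.

\begin{corollary}[Approximate superadditivity]\label{cor_conv}
Assume \eqref{H2}. In either the Ising or the spherical case, let $a_N$ denote
$NF_N^\single$ or $N\GSE_N^\single$. There is a constant $C$, depending only on
$\xi^\single$, such that
\begin{equation}\label{superadd}
a_{N_1+N_2}\ge a_{N_1}+a_{N_2}-C(N_1+N_2)^{3/4}
\quad\text{for all $N_1,N_2\ge1$.}
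\end{equation}
Moreover, $a_N/N$ converges to a finite limit.
\end{corollary}

\section{Proof of main result: energy lower bound}\label{sec_proof}

We begin with the Gaussian comparison, which makes no reference to spins. For a
process $X$, write $d_X^2(\sigma,\tau)=\E[(X(\sigma)-X(\tau))^2]$. In what
follows, points in a list need not be distinct, and a pair from the list means
two entries in different positions.

\begin{proposition}[Sudakov--Fernique with exceptional pairs]\label{prop_key}
Let $X$ and $Y$ be centered Gaussian processes with continuous paths on a
compact metric space $T$. Suppose that each has constant variance, at most $v$.
Call a pair $(\sigma,\tau)$ \emph{good} if
$d_Y^2(\sigma,\tau)\le d_X^2(\sigma,\tau)$, and assume that every list of $k+1$
points of $T$ contains a good pair. Then for every Borel probability measure
$\mu$ on $T$,
\begin{equation}\label{key_free}
\E\log\int e^Y\dd\mu\le\E\log\int e^X\dd\mu+\frac\pi2\sqrt{2v\log k}.
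\end{equation}
Furthermore,
\begin{equation}\label{key_max}
\E\max_TY\le\E\max_TX+\frac\pi2\sqrt{2v\log k}.
\end{equation}
\end{proposition}

The hypothesis on good pairs enters only through the next lemma, in which
$1/0=\infty$.

\begin{lemma}[Caro--Wei inequality]\label{lem_cw}
In the setting of Proposition~\ref{prop_key}, let $A_\sigma$ be the closed set
of $\tau$ for which $(\sigma,\tau)$ is good. Every Borel probability measure $G$
on $T$ satisfies
\[
\int\frac{G(\dd\sigma)}{G(A_\sigma)}\le k .
\]
\end{lemma}

\begin{proof}
Let $\sigma^1,\sigma^2,\dots$ be independent samples from $G$. Call $\sigma^j$
\emph{new} if it forms a good pair with no earlier sample. No two new samples
form a good pair, so at most $k$ samples are new. On the other hand, the
expected number of new samples is
\[
\sum_{j\ge1}\int\big(1-G(A_\sigma)\big)^{j-1}G(\dd\sigma)
=\int\frac{G(\dd\sigma)}{G(A_\sigma)}.\qedhere
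\]
\end{proof}

We also recall the Gaussian change of measure. If a random variable $W$ and a
process $H$ are jointly centered Gaussian, and $\Psi\ge0$ is measurable, then
\begin{equation}\label{tilt}
\E[e^W\Psi(H)]=e^{\E W^2/2}\,\E\Psi(H+c),\qquad
\text{where }c(\tau)=\E[WH(\tau)].
\end{equation}
Indeed, this is trivial if $W=0$. Otherwise $H-Wc/\E W^2$ is independent of $W$,
and the density $e^{W-\E W^2/2}$ shifts $W$ by $\E W^2$.

\begin{proof}[Proof of Proposition~\ref{prop_key}]
Take $X$ and $Y$ independent. For $\theta\in[0,\pi/2]$, set
\[
H=X\cos\theta+Y\sin\theta,\qquad
\dot H=-X\sin\theta+Y\cos\theta,\qquad
\phi(\theta)=\E\log\int e^{H}\dd\mu .
\]
Let $G$ be the random probability measure with density
$\Psi_\sigma(H)=e^{H(\sigma)}/\int e^H\dd\mu$ with respect to $\mu(\dd\sigma)$.
The supremum norm of a continuous Gaussian process on $T$ is integrable, so we
may differentiate under the expectation to get
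$\phi'(\theta)=\E\int\dot H\,\dd G$.

Fix $a>0$, and put $c_\sigma(\tau)=a\,\E[\dot H(\sigma)H(\tau)]$. We apply
Jensen's inequality, and then \eqref{tilt} for each fixed $\sigma$ with
$W=a\dot H(\sigma)$. Since $\E W^2\le a^2v$, this gives
\begin{equation}\label{jensen}
e^{a\phi'(\theta)}
\le\int\E\big[e^{a\dot H(\sigma)}\Psi_\sigma(H)\big]\,\mu(\dd\sigma)
\le e^{a^2v/2}\,\E\int\Psi_\sigma(H+c_\sigma)\,\mu(\dd\sigma).
\end{equation}
Next,
$c_\sigma(\tau)=a\sin\theta\cos\theta\,
\E[Y(\sigma)Y(\tau)-X(\sigma)X(\tau)]$.
The variances are constant, so
\[
c_\sigma(\tau)-c_\sigma(\sigma)
=\frac a2\sin\theta\cos\theta\,
\big(d_X^2(\sigma,\tau)-d_Y^2(\sigma,\tau)\big)\ge0
\quad\text{for $\tau\in A_\sigma$.}
\]
Discarding the points $\tau\notin A_\sigma$ from the denominator, we obtain
\[
\Psi_\sigma(H+c_\sigma)
=\frac{e^{H(\sigma)}}
{\int e^{H(\tau)+c_\sigma(\tau)-c_\sigma(\sigma)}\mu(\dd\tau)}
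\le\frac{e^{H(\sigma)}}{\int_{A_\sigma}e^{H}\dd\mu}
=\frac{\Psi_\sigma(H)}{G(A_\sigma)}.
\]
By Lemma~\ref{lem_cw}, the last integral in \eqref{jensen} is therefore at most
$k$, for every realization of $H$. Hence
\[
\phi'(\theta)\le\inf_{a>0}\Big(\frac{av}2+\frac{\log k}a\Big)=\sqrt{2v\log k}.
\]
Integrating over $[0,\pi/2]$ proves \eqref{key_free}.

For \eqref{key_max}, choose $\mu$ with full support and apply \eqref{key_free}
to $\alpha X$ and $\alpha Y$. The good pairs are unchanged, and $v$ becomes
$\alpha^2v$. Divide by $\alpha$ and let $\alpha\to\infty$, using dominated
convergence.
\end{proof}

To apply the proposition, we need one fact about overlaps and one about
covariances.

\begin{lemma}[Some pair is almost nonnegative]\label{lem_ramsey}
Let $m\ge1$ be an integer. Every list of at least $(r+1)^{rm}$ configurations in
$\Sigma_N$ contains a pair with $\vc R(\sigma,\tau)\in[-1/m,1]^\SSS$.
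\end{lemma}

\begin{proof}
Suppose not, and color each pair by a species $s$ for which $R_s<-1/m$. Select
an entry of the list, and keep only those other entries that are joined to it by
the most frequent color. From at least $(r+1)^j$ entries, with $j\ge1$, this
keeps at least $((r+1)^j-1)/r\ge(r+1)^{j-1}$. So we can perform $rm$ such rounds
and still have an entry left. Some color $s$ is used in at least $m$ rounds. The
entries selected in $m$ of these rounds, together with a leftover entry, are
configurations $\sigma^0,\dots,\sigma^m$ whose pairs all have color $s$. This is
impossible, since
\[
0\le\frac1{N_s}\sum_{i\in\II_{s,N}}\Big(\sum_{\ell=0}^m\sigma_i^\ell\Big)^2
=\sum_{\ell,\ell'=0}^mR_s(\sigma^\ell,\sigma^{\ell'})
<(m+1)-\frac{(m+1)m}{m}=0.\qedhere
\]
\end{proof}

\begin{lemma}[Covariance inequality]\label{lem_amgm}
Under \eqref{H2} and \eqref{H3}, the function
$f(\vc x)=\sum_s\lambda_s\xi^\single(x_s)-\xi(\vc x)$ satisfies
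\begin{equation}\label{f_sign}
f\ge0\ \text{ on }[0,1]^\SSS,\qquad f(\vc1)=0,
\end{equation}
where $\vc1=(1,\dots,1)$.
\end{lemma}

\begin{proof}
Fix $p$, and let
$w_{s_1,\dots,s_p}=\Delta^2_{s_1,\dots,s_p}\lambda_{s_1}\cdots\lambda_{s_p}$.
By \eqref{H3} and symmetry, each one-dimensional marginal of $w$ is a multiple
of $(\lambda_s)_{s\in\SSS}$. By \eqref{beta_def}, the multiple is $\beta_p^2$.
For $\vc x\in[0,1]^\SSS$, the AM--GM inequality thus gives
\[
\sum_{s_1,\dots,s_p}w_{s_1,\dots,s_p}\,x_{s_1}\cdots x_{s_p}
\le\sum_{s_1,\dots,s_p}w_{s_1,\dots,s_p}\,
\frac{x_{s_1}^p+\dots+x_{s_p}^p}p
=\beta_p^2\sum_s\lambda_sx_s^p,
\]
with equality at $\vc x=\vc1$. Sum over $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $Y(\sigma)$ be the sum over $s\in\SSS$ of independent single-species
Hamiltonians $H^\single_{N_s}$, the $s$-th one evaluated at
$(\sigma_i)_{i\in\II_{s,N}}$. Since $\Sigma_N$ and $\mu_N$ are products,
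\begin{equation}\label{decouple}
\E\log\int e^Y\dd\mu_N=\sum_sN_sF^\single_{N_s},\qquad
\E\max_{\Sigma_N}Y=\sum_sN_s\GSE^\single_{N_s}.
\end{equation}
The covariance of $Y$ minus that of $H_N$ is $Nf_N(\vc R)$, where
\[
f_N(\vc x)=\sum_s\lambda_{s,N}\xi^\single(x_s)-\xi_N(\vc x).
\]
By \eqref{H1}, \eqref{cov}, and the smoothness of $\xi$, there are constants
$L$ and $C$ such that for all large $N$ and all $s$,
\begin{equation}\label{f_lip}
|\partial_sf|\le L\lambda_{s,N}\quad\text{and}\quad
|\partial_s(f_N-f)|\le\delta_N\lambda_{s,N}\quad\text{on }[-1,1]^\SSS,
\end{equation}
where $\delta_N=C\sum_t|\lambda_{t,N}-\lambda_t|$.

Fix an integer $m\ge1$. To absorb the small errors caused by overlaps in
$[-1/m,0)$ and by $f_N\ne f$, we add a weak random field to $H_N$. With $g$ an
independent standard Gaussian vector in $\R^N$, set
\[
X(\sigma)=H_N(\sigma)+\eta\,g\cdot\sigma,\qquad\eta=\sqrt{L/m+\delta_N}.
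\]
Because $\E\max_\sigma|g\cdot\sigma|\le\sqrt N\,\E\|g\|_2\le N$, we have
\begin{equation}\label{field}
\E\log\int e^X\dd\mu_N\le N(F_N+\eta),\qquad
\E\max_{\Sigma_N}X\le N(\GSE_N+\eta).
\end{equation}

We claim that $(\sigma,\tau)$ is good whenever $\vc x=\vc R(\sigma,\tau)$ lies
in $[-1/m,1]^\SSS$. Write $u=\sum_s\lambda_{s,N}(1-x_s)$, so that
\[
d_X^2(\sigma,\tau)-d_Y^2(\sigma,\tau)
=2N\big(f_N(\vc x)-f_N(\vc1)+\eta^2u\big).
\]
The positive parts $x_s^+$ satisfy $0\le x_s^+-x_s\le(1-x_s)/m$. Therefore
\eqref{f_lip} and \eqref{f_sign} give
\[
f_N(\vc x)-f_N(\vc1)\ge f(\vc x)-f(\vc1)-\delta_Nu
\ge f(\vc x^+)-f(\vc1)-\frac Lmu-\delta_Nu\ge-\eta^2u,
\]
which proves the claim.

By Lemma~\ref{lem_ramsey}, Proposition~\ref{prop_key} now applies with
$k=(r+1)^{rm}$ and $v=N(\xi_N(\vc1)+\xi^\single(1)+\eta^2)$. Combining it with
\eqref{decouple} and \eqref{field} yields
\begin{equation}\label{explicit}
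F_N\ge\sum_s\lambda_{s,N}F^\single_{N_s}-\eta
-\frac\pi2\sqrt{2\big(\xi_N(\vc1)+\xi^\single(1)+\eta^2\big)
\frac{rm\log(r+1)}N},
\end{equation}
and the same bound with $\GSE$ in place of $F$. The choice
$m=\lceil\sqrt N\rceil$ gives \eqref{main_finite}. Finally, every $N_s$ tends to
infinity and $\sum_s\lambda_{s,N}=1$, so \eqref{main_limit} follows from the
convergence of the single-species quantities.
\end{proof}

\section{Proof of the application}\label{sec_proof_app}

The derivation of \eqref{explicit} used no property of $f$ other than
\eqref{f_sign} and \eqref{f_lip}, and it did not use the existence of any limit.
We apply it once more.

\begin{proof}[Proof of Corollary~\ref{cor_conv}]
Let $N=N_1+N_2$, and consider two species of sizes $N_1$ and $N_2$. The
restriction of $H_N^\single$ to the two-species space $\Sigma_N$ has covariance
function
$\xi_N(\vc x)=\xi^\single(\lambda_{1,N}x_1+\lambda_{2,N}x_2)$. Take $f=f_N$.
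Then \eqref{f_sign} holds because $\xi^\single$ is convex on $[0,1]$, and
\eqref{f_lip} holds with $L=2(\xi^\single)'(1)$ and $\delta_N=0$. By
\eqref{explicit} with $m=\lceil\sqrt N\rceil$, the restricted model satisfies
\[
NF_N\ge N_1F_{N_1}^\single+N_2F_{N_2}^\single-CN^{3/4},
\]
and likewise for $\GSE$, with $C$ depending only on $\xi^\single$.

To obtain \eqref{superadd}, it remains to check that $F_N^\single\ge F_N$ and
$\GSE_N^\single\ge\GSE_N$. In the Ising case these are equalities. In the
spherical case the second holds because $\Sigma_N$ is a subset of the sphere of
radius $\sqrt N$. For the first, let $O$ be an independent Haar orthogonal
matrix. For each $\sigma\in\Sigma_N$, the point $O\sigma$ is uniform on that
sphere. By Jensen's inequality and the rotation invariance of the law of
$H_N^\single$,
\[
NF_N^\single
=\E\log\E_O\int e^{H_N^\single(O\sigma)}\mu_N(\dd\sigma)
\ge\E\,\E_O\log\int e^{H_N^\single(O\sigma)}\mu_N(\dd\sigma)=NF_N .
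\]

A theorem of de Bruijn and Erd\H{o}s \cite{dBE} states that $a_N/N$ has a limit
in $(-\infty,\infty]$ whenever
$a_{N_1+N_2}\ge a_{N_1}+a_{N_2}-\varphi(N_1+N_2)$ for all $N_1,N_2\ge1$, where
$\varphi$ is positive and increasing and
$\int_1^\infty\varphi(t)t^{-2}\,\dd t<\infty$. This applies to \eqref{superadd}.
To see that the limit is finite, compare $H_N^\single$ with
$\sqrt{(\xi^\single)'(1)}\,g\cdot\sigma$, whose increments are at least as
large. Then \eqref{key_max} with $k=1$ gives
$F_N^\single\le\GSE_N^\single\le\sqrt{(\xi^\single)'(1)}$.
\end{proof}

\end{document}
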